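# Estimating Average Causal Effects Under General Interference on an Unobserved Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how accurately one randomized experiment can estimate the overall effect of a treatment when interference has arbitrary form and the network that carries it is unobserved. The analyst has only a matrix of link probabilities. For every such matrix with bounded expected degrees, the minimax root mean squared error over all designs and estimators equals the value of an explicit convex program, up to one logarithmic factor. That factor is necessary up to iterated logarithms. The upper bound is attained by a polynomial-time design that adds simulated interference and then extrapolates it away. It follows that consistent estimation is possible if and only if the link probabilities of two randomly chosen units have vanishing overlap. We provide Wald intervals that do not use the true network. We also show that the same criterion governs dense networks with weak pairwise influence, where global effects can be estimated on every regular network of sublinear degree.

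## 1. Introduction

We study experiments in which treatments spill over through a network that the researcher does not observe. Aronow and Samii (2017) showed how to estimate average causal effects when the exposure of every unit can be computed from the assignment. This requires knowing who affects whom. Researchers usually know less. Surveys miss ties, and location or group membership tells us only which ties are likely. A basic question is how much must be known about the network for the effect of a policy to be estimable, and at what rate.

We represent the researcher's knowledge of a population of $N$ units by a matrix $W$ of link probabilities. A known network and complete ignorance are both special cases. Outcomes are bounded and may depend on the treatments of true neighbors in any way. Our main result, Theorem 4.1, states that the minimax mean squared error $R(W)$ for the overall effect satisfies

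$$c\,\varepsilon^2\le R(W)\le C\,\varepsilon^2\,\ell\,(L+\ell),\qquad \ell=\log(e/\varepsilon),$$

for every $N$ and every $W$. Here $L$ is the largest expected degree, and $\varepsilon=\varepsilon(W)$ is the value of a fractional packing problem. For sparse networks this settles the optimal rate up to logarithms, with no assumption about clusters, geometry or the form of interference.

Suppose, for example, that each unit has a few neighbors hidden among $d$ equally likely candidates, and that the candidate graph is regular. The minimax risk is then $d/N$ up to logarithms, whatever that graph is. Estimation is possible whenever $d=o(N)$, even if every individual link has probability tending to zero. Treating all candidates as neighbors gives the bound $d^2/N$, which is uninformative beyond $d=\sqrt N$.

We begin with the model and the minimax theorem, and then construct the design. Later sections give a necessary and sufficient condition for consistency, confidence intervals, an extension to dense networks, and guarantees under misspecification.

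## 2. Related Literature

We use the randomization framework of Aronow and Samii (2017) and the overall effects of Hudgens and Halloran (2008). For known networks, Ugander et al. (2013) introduced graph cluster randomization, and Kandiros et al. (2024) introduced the conflict graph design. The closest minimax results are those of Kandiros, Harshaw and Sävje (2026). Under a second-moment restriction, they place the minimax risk for the global effect between constant multiples of $\sqrt{d_{\rm avg}(G^2)}/N$ and $\lambda_{\max}(G^2)/N$, where $G^2$ is the two-hop graph. Karwa and Airoldi (2026) treat general, correctly specified exposure mappings and obtain matching rates for several classes of networks. Leung (2022) and Faridani and Niehaus (2026) obtain optimal rates under spatial decay within restricted classes of estimators.

When the network is unknown, certain direct effects remain estimable (Sävje, Aronow and Hudgens, 2021), but global effects in general do not (Basse and Airoldi, 2018). Yu et al. (2022) and Cortez, Eichhorn and Yu (2022) recover global effects using low-order outcome models together with baseline data or several experimental rounds. Li, Sussman and Kolaczyk (2021) study a fixed exposure mapping on a noisily measured network. Shankar et al. (2024) come closest to our setting. They assume known supersets of the neighborhoods and interactions of bounded order, and analyze an unbiased estimator under Bernoulli assignment. These papers do not identify the best attainable rate for a given state of knowledge about the network.

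Our construction draws on several earlier ideas. Controlling the neighborhoods of focal units is the idea of ego-cluster designs (Saint-Jacques et al., 2019; Liu, Hu and Zhang, 2026). Resolving random requests by priority follows Kandiros et al. (2024). Adding noise in order to remove bias underlies simulation-extrapolation (Cook and Stefanski, 1994) and the iterated bootstrap (Hall and Martin, 1988). Our weights come from an analytic function that is very small near one point, a device used by Borwein and Erdélyi (1997) and in population recovery (Moitra and Saks, 2013; Polyanskiy, Suresh and Wu, 2017). The new steps are a design that simulates its own interference exactly, a priority rule that controls its variance for every $W$, and a lower bound that meets it through convex duality.

## 3. Treatment Assignment and Link Probabilities

There are $N\ge2$ units, and an assignment is a vector $z\in\{0,1\}^N$. The network is a binary matrix $A$ with $A_{ii}=1$. The neighborhood of unit $i$ is $\mathcal N_i=\{j:A_{ij}=1\}$.

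**Condition 1 (Neighborhood interference).** Each potential outcome $y_i(z)$ lies in $[-1,1]$ and depends only on $(z_j)_{j\in\mathcal N_i}$. We write $\mathcal Y(A)$ for the set of such $y=(y_1,\dots,y_N)$.

**Condition 2 (Link probabilities).** $\Pr(A_{ij}=1)=W_{ij}$ for a known matrix $W$. Either all entries of $A$ are independent, or $A$ is symmetric with independent entries above the diagonal.

Put $L=\max_i\sum_jW_{ij}\ge1$. Section 8 relaxes Condition 2.

A *procedure* draws a random seed, independent of $(A,y)$, and computes an assignment $Z$ from it. It observes $Y_i=y_i(Z)$ for all $i$ and reports a function $\hat\tau$ of the seed and these outcomes. It may use $W$ in any way, but it never observes $A$. Unless stated otherwise, $\mathrm E$ averages over the seed with $A$ and $y$ held fixed.

## 4. Average Causal Effects and Minimax Risk

Let $\mu(\alpha)$ be the mean of $N^{-1}\sum_iy_i(z)$ when the $z_j$ are independent Bernoulli($\alpha$). Fix $0\le\alpha_0<\alpha_1\le1$ and put $\delta=\alpha_1-\alpha_0$. The estimand is the overall effect

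$$\tau=\mu(\alpha_1)-\mu(\alpha_0).$$

The case $(\alpha_0,\alpha_1)=(0,1)$ is the *global effect* of treating everyone versus no one. The minimax risk is

$$R(W)=\inf_{\text{procedures}}\ \mathrm E_A\sup_{y\in\mathcal Y(A)}\mathrm E(\hat\tau-\tau)^2 .$$

The potential outcomes may thus be chosen adversarially after the network is drawn.

A *plan* gives each unit $i$ a list $S_i$ of units whose treatments it will try to control, and a sampling rate $p_i\in(0,1]$, subject to

$$\sum_{i:\,j\in S_i}p_i\le1\qquad\text{for every }j. \tag{1}$$

This constraint asks only that each treatment be claimed at most once *on average*. Define

$$b=\frac1N\sum_i\sum_{j\notin S_i}W_{ij},\qquad V=\frac1{N^2}\sum_i\frac1{p_i},\qquad \varepsilon(W)=\min_{\text{plans}}\big(b+\sqrt V\big).$$

Here $b$ is the expected number of unlisted neighbors per unit, and $V$ is the variance scale of inverse probability weighting. We call $b+\sqrt V$ the *cost* of the plan. Every plan costs at least $N^{-1/2}$. Listing everyone with $p_i=1/N$ costs $1$.

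**Theorem 4.1.** *Assume Conditions 1 and 2. There are a universal constant $C$ and a constant $c>0$ depending only on $\delta$ such that, for every $N$ and $W$,*

$$c\,\varepsilon^2\le R(W)\le C\,\varepsilon^2\,\ell\,(L+\ell),$$

*where $\varepsilon=\varepsilon(W)$ and $\ell=\log(e/\varepsilon)$. The upper bound is attained by a procedure that runs in expected polynomial time.*

Proofs are collected in the appendix. The next result makes $\varepsilon(W)$ computable up to a constant and connects the two bounds. Let

$$D(W)=\max_{q,u}\ \frac1N\sum_{i,j}\min\{W_{ij},\,u_{ij}\sqrt{q_j}\}, \tag{2}$$

where $q$ is a probability vector, $u_{ij}\ge0$, and $\sum_ju_{ij}^2\le1$ for each $i$.

**Proposition 4.1.** *We have $D(W)\le\varepsilon(W)\le7D(W)$. Moreover, $D(W)$ is the value of the convex program*

$$\inf_{\chi\in[0,1]^{N\times N},\ t_i>0}\ \frac1N\sum_{i,j}W_{ij}(1-\chi_{ij})+\frac1{2N}\sum_it_i+\frac1{2N}\max_j\sum_i\frac{\chi_{ij}^2}{t_i}, \tag{3}$$

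*and a plan of cost at most $7\varepsilon(W)$ can be found in polynomial time.*

**Corollary 4.1.** *If every row and column of $W$ is a rearrangement of $w_1\ge\dots\ge w_N$, then $\varepsilon(W)$ is within a factor of two of*

$$\min_{1\le k\le N}\Big\{\sum_{r>k}w_r+\sqrt{k/N}\Big\}.$$

For such matrices with bounded $L$, the arrangement of the entries affects the risk only through logarithms. Three examples follow.

| Knowledge of the network | Order of $\varepsilon(W)^2$ |
|---|---|
| $d$ candidates per unit, each linked with probability $1/d$ | $d/N$ |
| The $r$th most likely link has probability of order $r^{-1-\gamma}$, with $\gamma>0$ | $N^{-2\gamma/(2\gamma+1)}$ |
| A known regular network of bounded degree, plus unrecorded links of probability $\nu/N$, with $\nu\le1$ | $1/N+\nu^2$ |

The lower bound in Theorem 4.1 is attained for the global effect when $W$ is block diagonal with blocks of size $d$, and the off-diagonal entries within blocks all equal $1/d$ or all equal $1$. There $\varepsilon^2\asymp d/N$, and cluster randomization has risk at most $4d/N$. The additional factors in the upper bound are also needed.

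**Proposition 4.2.** *For the global effect there are sequences of matrices, with $\ell\asymp\log N$, such that*

*(a) $L\le3$ and $R(W)\ge c\,\varepsilon^2\ell^2/(\log\ell)^5$;*

*(b) $L\asymp N^{1/4}$ and $R(W)\ge c\,\varepsilon^2L/\ell$.*

## 5. Design and Estimator

Under constraint (1), a sampled unit with a long list will typically lose control of part of it. We cannot tell whether that part contains a true neighbor, and discarding every such unit may leave no data. The design therefore accepts this contamination. It exposes some units to further independent copies of the contamination and extrapolates to none.

Fix a plan, a number $\eta\in(0,1]$, and coefficients $c_1,\dots,c_M$ with $c_1\ne0$. Put

$$\lambda_i=\eta p_i,\qquad V_\eta=V/\eta,\qquad \Gamma=\sum_v|c_v|.$$

**Requests.** In a *batch*, each unit $i$ independently files a Poisson($\lambda_i$) number of requests. Independently of the others, each request receives four labels:

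- an arm $\sigma$, uniform on $\{0,1\}$;
- a target $z^*\in\{0,1\}^N$ with independent Bernoulli($\alpha_\sigma$) entries;
- an independent level $v$, drawn with probability $|c_v|/\Gamma$;
- an independent tie-breaker $\xi$, uniform on $[0,1]$.

A request by unit $i$ competes at each $j\in S_i$ with *priority* $(W_{ij}/p_i,\xi)$, ordered lexicographically. It also carries a *proposal* $\zeta\in\{0,1\}^{S_i}$, defined next.

**Proposals.** A batch *overwrites* a vector held by a request $x$ as follows. At each $j$ where some request in the batch outranks $x$, entry $j$ is replaced by the entry proposed by the batch's top request at $j$. The proposal of a level-$v$ request is its target, restricted to $S_i$ and overwritten in turn by $v-1$ independent simulated batches. The simulated batches are generated by this same rule.

This recursion is well defined. Draw all labels on the resulting tree of requests. To evaluate entry $j$ of a proposal, find the last of its simulated batches that outranks it at $j$, and move to that batch's top request at $j$. If there is no such batch, stop and read the current request's target. Priorities do not involve levels, so each newly visited request has level $1$ with probability $|c_1|/\Gamma$, independently of the past. The path therefore ends almost surely, with expected length at most $\Gamma/|c_1|$. All batches, together with their proposals, have the same distribution.

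**Assignment and estimator.** Draw one *real* batch $\Pi$. Let $Z_j$ be the entry proposed by its top request at $j$, or $0$ if no request lists $j$. Writing $i(x)$ for the unit that filed $x$, set

$$\hat\tau=\sum_{x\in\Pi}w_xY_{i(x)},\qquad w_x=\frac{2\Gamma\,(2\sigma-1)\operatorname{sgn}(c_v)}{N\lambda_{i(x)}} . \tag{4}$$

From the viewpoint of one real request, the other real requests form one more independent batch. A level-$v$ request thus sees its target after exactly $v$ steps of a Markov chain. If $T$ is the transition matrix of this chain, estimator (4) applies $\sum_vc_vT^v$ to the potential outcome function. We need this operator to be close to the identity while $\Gamma$ stays bounded.

**Lemma 5.1.** *Define $c_v$ by*

$$\Phi(t)=(1-t)^2\exp\Big(-\frac t{1-t}\Big)=1-\sum_{v\ge1}c_vt^v .$$

*Then $c_1=3$ and $\sum_v|c_v|\le8$. If $T$ is a stochastic matrix whose diagonal entries are at least $1-\rho$, where $0<\rho\le1$, then*

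$$\Big\|I-\sum_{v=1}^Nc_vT^v\Big\|_{\infty\to\infty}\le21e^{-1/(2\rho)}+6N^{-1/2}.$$

**Proposition 5.1.** *Take a plan of cost $\varepsilon\le1$ and put $\ell=\log(e/\varepsilon)$. Use $c_1,\dots,c_N$ from Lemma 5.1 and $\eta=1/\{12\ell(L+\ell)\}$. Under Conditions 1 and 2,*

$$\mathrm E_A\sup_{y\in\mathcal Y(A)}\mathrm E(\hat\tau-\tau)^2\le C\varepsilon^2\ell(L+\ell).$$

The proof allows the distribution of the target to depend arbitrarily on the unit and the arm. The upper bound therefore also covers average direct effects, with targets $e_i$ and $\mathbf 0$, and average spillover effects, with targets $\mathbf 1-e_i$ and $\mathbf 0$. Our lower bound concerns overall effects only.

## 6. Asymptotics and Intervals

We now consider a sequence of matrices with $N\to\infty$.

### 6.1 Consistency

Define the *overlap*

$$\omega(W)=\frac1{N^2}\sum_{i,k}\sum_j\min\{W_{ij},W_{kj}\}.$$

It is the link probability mass shared by two units chosen at random.

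**Proposition 6.1.** *For every $W$, $\omega(W)/L\le\varepsilon(W)\le2\omega(W)^{1/3}$. Consequently, if $L$ is bounded, then $R(W)\to0$ if and only if $\omega(W)\to0$.*

Since $\tau$ is bounded, the same criterion holds for consistency in probability. The analyst need not be able to predict any particular link. What matters is that most pairs of units draw their neighbors from nearly disjoint pools.

### 6.2 Confidence Intervals

For the design of Proposition 5.1, consider the variance estimator

$$\hat\sigma^2=\sum_{x\in\Pi}\big(w_xY_{i(x)}\big)^2 .$$

It involves neither the network nor joint exposure probabilities. In the next condition, $\varepsilon$ is the cost of the plan in use, and $y$ may depend on $A$.

**Condition 3 (Regular weights and nondegenerate variance).** We have $\varepsilon\to0$ and $\varepsilon^2+\max_i(N\lambda_i)^{-2}=o(V_\eta)$. Also $\mathrm E\hat\sigma^2\ge c_0V_\eta$ for a constant $c_0>0$.

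The first two requirements hold for plans with equal rates and $V\ge b^2$ whenever $\varepsilon^2\ell(L+\ell)\to0$. The inequality $V\ge b^2$ can be arranged by lowering the rates, which at most doubles the cost. The last requirement holds, for example, for outcomes coded as $\pm1$.

**Proposition 6.2.** *Under Conditions 1–3, $(\hat\tau-\tau)/\hat\sigma$ converges in distribution to $\mathrm N(0,1)$, with probability taken over the network and the design. Also $\mathrm E\hat\sigma^2\le C\varepsilon^2\ell(L+\ell)$.*

Wald intervals thus have asymptotically exact coverage. With a nearly optimal plan and bounded $L$, their length is optimal up to a factor of order $\ell$, by the next result.

**Proposition 6.3.** *There are $c>0$ and $N_0$, depending only on $\delta$, such that the following holds for $N\ge N_0$. If an interval procedure has coverage at least $3/4$ under every distribution of $(A,y)$ satisfying Conditions 1 and 2, then under one such distribution its length is at least $c\,\varepsilon(W)$ with probability at least $1/3$.*

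## 7. Refinements for Dense Interference

The same design applies when every unit may affect every other, provided that the individual influences are weak. In this section there is no random network. The matrix $W$ has entries in $[0,1]$ and unit diagonal, and it bounds influences. Let $\nabla_jy(z)$ be the value of $y$ with $z_j=1$ minus its value with $z_j=0$, and let $\nabla_J=\prod_{j\in J}\nabla_j$.

**Condition 4 (Diffuse interference of order $s$).** For all $i$ and $z$, $|y_i(z)|\le1$, and $|\nabla_Jy_i(z)|\le\prod_{j\in J}W_{ij}$ whenever $1\le|J|\le s$.

For $s=1$ this says only that the treatment of $j$ moves the outcome of $i$ by at most $W_{ij}$. Let $R_s(W)$ be the minimax mean squared error over this class.

**Theorem 7.1.** *For every $W$ and every integer $s\ge1$,*

$$c\,\varepsilon(W)^2\le R_s(W)\le C_s\{L\,\varepsilon(W)^2\}^{2s/(2s+1)},$$

*where $c>0$ depends only on $\delta$. For bounded $L$, therefore, $R_s(W)\to0$ if and only if $\omega(W)\to0$. The exponent is sharp: for the global effect there are matrices with $L\le3$ and $\varepsilon\to0$ for which $R_s(W)\ge c'_s\,\varepsilon^{4s/(2s+1)}/\ell$.*

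Consider a known $d$-regular network on which $y_i$ is a function of $z_i$ and the share of treated neighbors, as in Li and Wager (2022). If that function and its first $s$ derivatives in the share are bounded by $1/2$, Condition 4 holds with $W_{ij}=1/d$ on the edges. The global effect can then be estimated with mean squared error $O\{(d/N)^{2s/(2s+1)}\}$. This includes networks of diameter two, on which no assignment produces both a fully treated and a fully untreated neighborhood.

## 8. Misspecification

Real networks are clustered, and link probabilities may be wrong. The simplest version of the design has a guarantee that uses no network model.

**Proposition 8.1.** *Take any plan, any $\eta\in(0,1]$, $M=1$ and $c_1=1$. Let $A$ be any fixed network, let $\bar d=N^{-1}\sum_i|\mathcal N_i|$, and let $\beta$ be the fraction of units with $\mathcal N_i\not\subseteq S_i$. For every $y\in\mathcal Y(A)$,*

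$$\mathrm E|\hat\tau-\tau|\le2\sqrt{V/\eta}+4\bar d\eta+4\beta .$$

*In particular, suppose only that $\Pr(A_{ij}=1)\le W_{ij}$, with arbitrary dependence among links. An optimal plan with $\eta=(\varepsilon/L)^{2/3}$ then gives*

$$\mathrm E_A\sup_{y\in\mathcal Y(A)}\mathrm E|\hat\tau-\tau|\le10(L\varepsilon^2)^{1/3}.$$

For bounded $L$, vanishing overlap is therefore sufficient for consistency under any dependence among links. We use independence for the faster rate and the Wald intervals.

## 9. Conclusion

For sparse networks, one convex program determines up to logarithms what an experiment can learn about an overall effect, whatever the link probabilities are. Its primal solution yields a design, and its dual solution yields a hard instance. For networks of large degree our bounds differ by a further factor $L$. Proposition 4.2 shows that this factor cannot be dropped, and we do not determine the risk of each individual network in that regime. We have also not optimized the constants, which would matter in applications.

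## Appendix A. Proofs

### A.1 Proofs of Proposition 4.1 and Corollary 4.1

For any plan and any feasible $(q,u)$, two applications of Cauchy–Schwarz bound the objective in (2) by

$$b+\frac1N\sum_i\Big(\sum_{j\in S_i}q_j\Big)^{1/2}\le b+\sqrt V\Big(\sum_jq_j\sum_{i:\,j\in S_i}p_i\Big)^{1/2}\le b+\sqrt V .$$

Thus $D\le\varepsilon$. Taking $u$ to be the identity and $q$ uniform gives $D\ge N^{-1/2}$.

Write each minimum in (2) as

$$\min_{\chi_{ij}\in[0,1]}\{W_{ij}(1-\chi_{ij})+u_{ij}\sqrt{q_j}\,\chi_{ij}\}.$$

For fixed $q$, the minimax theorem exchanges $\max_u$ and $\min_\chi$. Maximizing over row $i$ of $u$ gives

$$\Big(\sum_jq_j\chi_{ij}^2\Big)^{1/2}=\inf_{t_i>0}\Big\{\frac{t_i}2+\frac1{2t_i}\sum_jq_j\chi_{ij}^2\Big\}.$$

The resulting objective is continuous, convex in $(\chi,t)$ and affine in $q$, and $q$ ranges over a compact convex set. Sion's (1958) minimax theorem now yields (3).

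Let $(\chi,t)$ have objective value $D'\ge D$. Set

$$S_i=\{j:\chi_{ij}\ge1/2\},\qquad p_i=\min\{1,\,1/(8ND't_i)\}.$$

Then $b\le2D'$, $\sum_it_i\le2ND'$ and $\sum_{i:j\in S_i}1/t_i\le8ND'$. Hence (1) holds and $V\le1/N+16D'^2\le17D'^2$. The cost is at most $(2+\sqrt{17})D'$, which is below $7D$ if $D'\le1.1D$. Program (3) is a second-order cone program, so this accuracy is attainable in polynomial time.

For the corollary, choose $t\in(0,1)$ with $\sum_r\min(w_r,t)^2=1/N$. Put $a=\sum_r\min(w_r,t)$ and $k=\#\{r:w_r>t\}\ge1$. Uniform $q$ and $u_{ij}=\sqrt N\min(W_{ij},t)$ give $D\ge a$. The plan $S_i=\{j:W_{ij}>t\}$, $p_i=1/k$ costs

$$\sum_{r>k}w_r+\sqrt{k/N}\le2a,$$

because $1/N\le ta$ and $kt\le a$. By Cauchy–Schwarz, $a\le\sum_{r>k'}w_r+\sqrt{k'/N}$ for every $k'$. So both $\varepsilon(W)$ and the stated minimum lie in $[a,2a]$. ∎

### A.2 Proof of Lemma 5.1

We have $\Phi'(t)=-(3-2t)\exp\{1-1/(1-t)\}$, so $c_1=3$. On the open unit disc, $\operatorname{Re}\{1/(1-t)\}>1/2$. Parseval's identity therefore gives $\sum_vv^2c_v^2\le13e<36$. By Cauchy–Schwarz,

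$$\sum_v|c_v|\le6\pi/\sqrt6<8,\qquad\sum_{v>N}|c_v|\le6N^{-1/2}.$$

Let $\Psi(w)=\Phi(1-\rho+\rho w)$ for $|w|<1$. At $t=1-\rho+\rho w$ we have $|t|<1$ and $\operatorname{Re}\{1/(1-t)\}>1/(2\rho)$. Hence $|\Psi'|\le5e^{1-1/(2\rho)}$ and $|\Psi(0)|\le e^{1-1/(2\rho)}$. By the same Parseval argument, the Taylor coefficients of $\Psi$ have absolute sum at most

$$(1+5\pi/\sqrt6)\,e^{1-1/(2\rho)}\le21e^{-1/(2\rho)}.$$

Write $T=(1-\rho)I+\rho Q$ with $Q$ stochastic. Absolute convergence gives $\Phi(T)=\Psi(Q)$, and every power of $Q$ or $T$ has norm one. Adding the bound on the tail $v>N$ completes the proof. ∎

### A.3 A risk bound for the design

The real batch, with its labels and proposals, is a Poisson process with a finite intensity measure $\Lambda$. We use two standard results (Last and Penrose, 2017, Theorems 4.1 and 18.7). The Mecke formula and the Poincaré inequality state that, for integrable summands and square-integrable $F$,

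$$\mathrm E\sum_{x\in\Pi}f(x,\Pi)=\int\mathrm Ef(x,\Pi\cup\{x\})\,\Lambda(dx),$$

$$\operatorname{Var}F(\Pi)\le\int\mathrm E\{F(\Pi\cup\{x\})-F(\Pi)\}^2\,\Lambda(dx).$$

Let $T_{i,\xi}$ be the transition matrix on $\{0,1\}^{S_i}$ of one overwriting, for a request of unit $i$ with tie-breaker $\xi$. Let

$$\mathcal E_k=\{(i,j):j\in S_i\cap S_k,\ W_{ij}/p_i\le W_{kj}/p_k\}.$$

These are the pairs for which unit $k$ can take $j$ away from unit $i$. The priority rule is chosen so that, by (1),

$$\sum_{(i,j)\in\mathcal E_k}W_{ij}\le\frac1{p_k}\sum_jW_{kj}\sum_{i:\,j\in S_i}p_i\le\frac L{p_k}. \tag{5}$$

**Lemma A.1.** *Let $y_i^\circ$ take values in $[-1,1]$ and depend only on the coordinates in $S_i$. Suppose that $|y_i-y_i^\circ|\le\beta_i\le2$, and that $|\nabla_jy_i^\circ|\le I_{ij}$ for $j\in S_i$. Put*

$$F=\sum_{x\in\Pi}w_x\,y^\circ_{i(x)}(Z),\qquad\bar\beta=\frac1N\sum_i\beta_i,\qquad\bar I=\max_i\sum_{j\in S_i}I_{ij},$$

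$$r=\sup_{i,\xi}\Big\|y_i^\circ-\sum_vc_vT_{i,\xi}^vy_i^\circ\Big\|_\infty,\qquad H=\frac1{N^2}\sum_k\lambda_k\Big(\sum_{(i,j)\in\mathcal E_k}I_{ij}\Big)^2 .$$

*Then*

*(a) $\mathrm E(\hat\tau-F)^2\le4\Gamma^2\big(\bar\beta^2+N^{-2}\sum_i\beta_i^2/\lambda_i\big)$;*

*(b) $|\mathrm EF-\tau|\le2r+2\bar\beta$;*

*(c) $\operatorname{Var}F\le8\Gamma^2(V_\eta+H+2\eta\bar IV_\eta)$.*

*Proof.* Let $n_i$ be the number of real requests of unit $i$. These counts are independent Poisson($\lambda_i$). Part (a) follows from $|\hat\tau-F|\le(2\Gamma/N)\sum_i\beta_in_i/\lambda_i$.

For (b), add to $\Pi$ a request $x$ of unit $i$ and level $v$. The resulting assignment on $S_i$ is the proposal of $x$ overwritten by $\Pi$. It is therefore the target overwritten by $v$ independent, identically distributed batches. The Mecke formula gives

$$\mathrm EF=\frac1N\sum_i\sum_{\sigma=0}^1(2\sigma-1)\,\mathrm E\Big[\sum_vc_v\big(T_{i,\xi}^vy_i^\circ\big)(z^*)\ \Big|\ \sigma\Big].$$

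The innermost sum differs from $y_i(z^*)$ by at most $r+\beta_i$.

For (c), add a request of unit $k$. It changes $Z_j$ only where it becomes the top request. For an existing request of unit $i$, it therefore changes $y_i^\circ(Z)$ by at most

$$a_{ki}=\min\Big\{2,\sum_{j:\,(i,j)\in\mathcal E_k}I_{ij}\Big\}.$$

So $F$ changes by at most $(2\Gamma/N)(1/\lambda_k+X_k)$, where $X_k=\sum_ia_{ki}n_i/\lambda_i$. Now

$$\mathrm EX_k^2=\Big(\sum_ia_{ki}\Big)^2+\sum_i\frac{a_{ki}^2}{\lambda_i},\qquad \sum_k\lambda_ka_{ki}^2\le2\sum_{j\in S_i}I_{ij}\sum_{k:\,j\in S_k}\lambda_k\le2\eta\bar I .$$

Hence

$$\frac1{N^2}\sum_k\lambda_k\,\mathrm EX_k^2\le H+2\eta\bar IV_\eta, \tag{6}$$

and the Poincaré inequality gives (c). ∎

### A.4 Proof of Proposition 5.1

Put $K=6(L+\ell)$ and $\rho=K\eta=1/(2\ell)$. Call unit $i$ *good* if $\mathcal N_i\subseteq S_i$ and $|\mathcal N_i|\le K$. For good units take $y_i^\circ=y_i$, $\beta_i=0$ and $I_{ij}=2A_{ij}$. For the others take $y_i^\circ=0$, $\beta_i=1$ and $I_{ij}=0$. Then $\eta\bar I\le2\rho\le1$, and $\bar\beta$ and $H$ do not depend on $y$.

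Overwriting acts coordinate by coordinate, so for a good unit it induces a Markov chain on $\{0,1\}^{\mathcal N_i}$. By (1), a batch contains a request listing some member of $\mathcal N_i$ with probability at most $K\eta=\rho$. The induced chain thus has diagonal entries at least $1-\rho$. Lemma 5.1 gives

$$r\le21e^{-\ell}+6N^{-1/2}\le27\varepsilon .$$

For any fixed set $\mathcal E$ of ordered pairs, Condition 2 implies

$$\mathrm E_A\Big(\sum_{\mathcal E}A_{ij}\Big)^2\le\Big(\sum_{\mathcal E}W_{ij}\Big)^2+2\sum_{\mathcal E}W_{ij}. \tag{7}$$

Combining (5) and (7), and using $L/p_k\ge1$, gives

$$\mathrm E_AH\le12(\eta L)^2V_\eta\le12\rho^2V_\eta. \tag{8}$$

The Chernoff bound gives $\Pr(|\mathcal N_i|>K)\le(eL/K)^K\le2^{-K}\le\varepsilon^2$. Also

$$\bar\beta\le\frac1N\sum_i\sum_{j\notin S_i}A_{ij}+\frac1N\#\{i:|\mathcal N_i|>K\}.$$

Apply (7) to the first term, and note that the second is at most one. This gives

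$$\mathrm E_A\bar\beta^2\le2(b^2+2b/N)+2\varepsilon^2\le8\varepsilon^2. \tag{9}$$

Since $\Gamma\le8$, Lemma A.1 bounds the risk by $C(\varepsilon^2+V_\eta)$. Finally, $V_\eta\le12\varepsilon^2\ell(L+\ell)$. ∎

### A.5 Proofs of Theorem 4.1 and Proposition 6.3

**Upper bound.** Apply Proposition 5.1 to the plan from Proposition 4.1, or to the plan of cost $1$ if that is cheaper. Generate simulated batches only when a path in Section 5 needs them. Each path has expected length at most $8/3$, and each step needs fewer than $N$ batches, of expected size at most $N$. The expected running time is thus polynomial.

**A pair of priors.** Take $(q,u)$ optimal in (2), and decrease entries of $u$ until $u_{ij}\sqrt{q_j}\le W_{ij}$. Set to zero either all entries of $u$ above the diagonal or all those below it, retaining at least half of the objective. The $A_{ij}$ with $u_{ij}>0$ are then independent under either form of Condition 2. Put

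$$\kappa=1/400,\qquad B_{ij}=\kappa u_{ij}\sqrt{q_j},\qquad B_i=\sum_jB_{ij}.$$

Then $B_i\le\kappa$ by Cauchy–Schwarz, and $N^{-1}\sum_iB_i\ge\kappa D/2$.

Thin the links independently to obtain independent indicators $X_{ij}\le A_{ij}$ with

$$\Pr(X_{ij}=1)=\frac{\sin B_{ij}}{\sin B_{ij}+\cos B_{ij}}\le B_{ij}\le W_{ij}.$$

Independently draw standard normal variables $g_j$ and variables $U_i$ uniform on $[-1,1]$. Put $G_i=\sqrt\kappa\sum_ju_{ij}g_j$ and $s_j=2z_j-1$. For $\theta\in\{-1,1\}$, let

$$y_i(z)=1\quad\text{if }U_i\le\sin\Big(G_i+\frac\pi2\,\theta\sum_jX_{ij}s_j\Big),$$

and $y_i(z)=-1$ otherwise. Then $y\in\mathcal Y(A)$. Let $P_\theta$ and $\mathrm E_\theta$ refer to the joint law of all these variables and the seed.

**The data distributions are close.** With $\mathrm i=\sqrt{-1}$, the choice of thinning probabilities gives

$$\mathrm E_\theta\exp\Big(\mathrm i\frac\pi2\theta s_jX_{ij}\Big)=\frac{\exp(\mathrm i\theta s_jB_{ij})}{\sin B_{ij}+\cos B_{ij}}.$$

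Conditional on $g$ alone, the functions $y_i$ are therefore independent, with means

$$\bar y_i(z)=m_i\sin\Big(G_i+\theta\sum_jB_{ij}s_j\Big)=m_i\sin\Big\{\sqrt\kappa\sum_ju_{ij}\big(g_j+\theta s_j\sqrt{\kappa q_j}\big)\Big\}, \tag{10}$$

where $m_i=\prod_j(\sin B_{ij}+\cos B_{ij})^{-1}\in[e^{-\kappa},1]$.

Fix the seed, and hence the assignment. The law of independent signs is determined by their means. By (10), the outcomes can thus be generated from the vector $(g_j+\theta s_j\sqrt{\kappa q_j})_j$ by a random mechanism that does not involve $\theta$. This vector is normal with identity covariance, and its two possible means are $2\sqrt\kappa$ apart. For every design, the total variation distance between the two laws of the data is therefore at most $2\sqrt\kappa/\sqrt{2\pi}\le1/20$.

**The effects are separated.** Put

$$\Delta=\frac{2\delta}N\sum_im_iB_i\ \ge\ \frac\delta N\sum_iB_i\ \ge\ \frac{\delta D}{800}.$$

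Couple the two Bernoulli assignments so that the one for $\alpha_1$ dominates the other coordinatewise. Apply the mean value theorem to (10), using $1-\cos(G_i+t)\le G_i^2+\kappa^2$ for $|t|\le\kappa$. This gives

$$|\mathrm E_\theta(\tau\mid g)-\theta\Delta|\le\frac{2\delta}N\sum_im_iB_i(G_i^2+\kappa^2).$$

Since $\mathrm E_\theta G_i^2\le\kappa$, the right side has mean at most $2\kappa\Delta=\Delta/200$.

Given $g$, the unit-level effects are independent and bounded by $2$. The effect for unit $i$ is zero unless some $X_{ij}=1$, which has probability at most $B_i$. Hence $\operatorname{Var}_\theta(\tau\mid g)\le4\Delta/(\delta N)$. Because $D\ge N^{-1/2}$, this is at most $(\Delta/50)^2$ for $N\ge N_0(\delta)$. It follows that $\mathrm E_\theta|\tau-\theta\Delta|\le\Delta/40$, and so

$$P_\theta(\theta\tau\ge\Delta/2)\ge0.95 .$$

**Conclusion.** Let $\theta$ be uniform. By the total variation bound, any estimator has $\theta\hat\tau\le0$ with probability at least $0.475$. Thus $|\hat\tau-\tau|\ge\Delta/2$ with probability at least $0.425$. Since $A$ has the law in Condition 2, we obtain $R(W)\ge\Delta^2/10\ge c\varepsilon^2$.

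For $N<N_0$, let unit 1 respond only to its own treatment, with two independent potential outcomes uniform on $\{\pm1/2\}$. Set all other outcomes to zero. One of the two is unobserved, so $R(W)\ge\delta^2/(4N_0^2)\ge c\varepsilon^2$.

Finally, an interval with coverage $3/4$ meets $[\Delta/2,\infty)$ with $P_1$-probability at least $0.7$. It meets $(-\infty,-\Delta/2]$ with $P_{-1}$-probability at least $0.7$, and hence with $P_1$-probability at least $0.65$. Its length is therefore at least $\Delta$ with $P_1$-probability at least $0.35$. ∎

### A.6 Proof of Proposition 4.2

Let $d/\log N\to\infty$ and $d\le N^{1/4}$, and put $m=\lceil100N\log d/d^2\rceil$. All statements are for large $N$, and networks are directed.

**Candidate sets.** Include each $j\ne i$ in a set $C_i$ independently with probability $d/N$. With probability tending to one, every $C_i$ has between $d/2$ and $2d$ members, and every $j$ lies in at most $2d$ sets.

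Fix two disjoint groups of $m$ units. Each $j$ outside the groups is a candidate for some member of a given group with probability $1-(1-d/N)^m\ge md/(2N)$, independently across $j$ and groups. The groups therefore share no candidate with probability at most

$$\exp\{-m^2d^2/(8N)\}\le d^{-12m}.$$

There are at most $(eN/m)^{2m}\le d^{4m}$ pairs of groups. We can thus fix sets that satisfy the size bounds and for which every two such groups share a candidate. For every assignment, either fewer than $m$ sets $C_i$ are fully treated or fewer than $m$ are fully untreated.

If $W_{ij}=0$ for $j\notin C_i\cup\{i\}$, the plan $S_i=C_i\cup\{i\}$, $p_i=1/(3d)$ gives $\varepsilon^2\le3d/N$. In particular, $\ell\asymp\log N$.

**A two-point argument.** Let $P(0)=1$ and $|P|\le1/d$ on $\{1,\dots,2d\}$. Let $f_i^1(z)$ be $P$ evaluated at the number of untreated units in $C_i$, and let $f_i^0(z)$ be $P$ evaluated at the number of treated units. For each $z$ there is a $\sigma\in\{0,1\}$ with

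$$\sum_if_i^\sigma(z)^2\le m+N/d^2\le2m.$$

Take independent uniform signs $\theta_0,\theta_1$, a small constant $a_0>0$, and

$$a=a_0/\sqrt m,\qquad f_i=a(\theta_1f_i^1+\theta_0f_i^0).$$

Suppose that, given these signs, the $y_i$ are independent $\pm1$-valued functions with means $f_i$. Fix the seed and the corresponding $\sigma$. Flipping $\theta_\sigma$ changes the law of the data by a Kullback–Leibler divergence of at most $Ca^2m$. For small $a_0$, the total variation distance is then at most $1/2$. The flip changes the conditional mean of $\tau$ given the signs by at least $2a(1-1/d)\ge a$. So the Bayes risk for that conditional mean is at least $a^2/16$. The conditional variance of $\tau$ is at most $4/N=o(a^2)$, and therefore

$$R(W)\ge ca^2\ge c'\frac{d^2}{N\log d}\ge c''\varepsilon^2\frac d{\log d}. \tag{11}$$

It remains to construct such outcomes in $\mathcal Y(A)$. Let the $U_i$ be independent and uniform on $[-1,1]$.

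**Part (b).** Take $d=\lfloor N^{1/4}\rfloor$, $W_{ij}=1$ for $j\in C_i$, and $P(k)=\mathbf 1\{k=0\}$. Let $y_i(z)=1$ if $U_i\le f_i(z)$, and $-1$ otherwise. Then (11) gives the claim.

**Part (a).** Take $d=\lfloor(\log N)^2/(10\log\log N)^4\rfloor$ and $W_{ij}=1/d$ for $j\in C_i$. As in Nisan and Szegedy (1994), use the Chebyshev polynomial $\mathsf T_n$ of degree $n=\lceil\sqrt d\log(2d)\rceil$, and set

$$P(k)=\mathsf T_n\{1+(1-k)/d\}\big/\mathsf T_n(1+1/d).$$

The denominator is at least $\frac12(1+\sqrt{2/d})^n\ge d$, so $P$ has the required properties.

Expand $f_i(z)=\sum_Jf_{i,J}\prod_{j\in J}z_j$ over $J\subseteq C_i$. The coefficients vanish for $|J|>n$, and Möbius inversion gives $|f_{i,J}|\le2^{n+1}a$. Let $J_i=\mathcal N_i\setminus\{i\}$ and $\pi_i(J)=\Pr(J_i=J)$. For $|J|\le n$ we have $\pi_i(J)\ge d^{-n}/16$. The function

$$F_i(z)=\frac{f_{i,J_i}}{\pi_i(J_i)}\prod_{j\in J_i}z_j$$

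depends only on true neighbors and has mean $f_i(z)$ over the network. Also $|F_i|\le32a(2d)^n\le1$, because $a\le d/\sqrt N$ and $(2d)^n\le N^{1/20}$. Let $y_i(z)=1$ if $U_i\le F_i(z)$, and $-1$ otherwise. Then (11) applies, with $d/\log d\asymp\ell^2/(\log\ell)^5$. ∎

### A.7 Proof of Proposition 6.1

Let $\bar W_j=N^{-1}\sum_kW_{kj}$. In (2), take $q_j=\bar W_j/\sum_k\bar W_k\ge\bar W_j/L$ and $u_{ij}=\sqrt{q_j}$. By concavity of the minimum,

$$\varepsilon\ge D\ge\frac1{LN}\sum_{i,j}\min(W_{ij},\bar W_j)\ge\frac\omega L .$$

For the other bound, let $n_{ij}=\#\{k:W_{kj}\ge W_{ij}\}$, so that $\sum_{i,j}W_{ij}n_{ij}\le N^2\omega$. Put $n=N\omega^{2/3}$, which is at least one because $\omega\ge1/N$. Take $S_i=\{j:n_{ij}\le n\}$ and $p_i=1/n$. At most $n$ units list any $j$, so (1) holds. This plan has $b\le N\omega/n=\omega^{1/3}$ and $V=\omega^{2/3}$. The criterion for consistency follows from Theorem 4.1. ∎

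### A.8 Proof of Proposition 6.2

Use the notation of A.4, noting that $\rho\to0$. Moments below are conditional on $(A,y)$. By (8), (9) and Condition 3, each of

$$r^2,\qquad\bar\beta^2,\qquad H,\qquad \frac1{N^2}\sum_i\frac{\beta_i}{\lambda_i}\le\bar\beta\max_i\frac1{N\lambda_i}$$

is $o_p(V_\eta)$. Lemma A.1(a) and (b) then give $\hat\tau-\tau=F-\mathrm EF+o_p(V_\eta^{1/2})$.

Let $\tilde\tau=\sum_xw_xy^\circ_{i(x)}(\zeta_x)$, where $\zeta_x$ is the proposal of $x$. Apply the Poincaré inequality to $F-\tilde\tau$. The term belonging to an added request is nonzero with probability at most $\rho$, and the changes in the other terms are controlled by (6). Hence

$$\operatorname{Var}(F-\tilde\tau)\le C(\rho V_\eta+H)=o_p(V_\eta).$$

Similarly, with $\tilde\sigma^2=\sum_x\{w_xy^\circ_{i(x)}(\zeta_x)\}^2$, the Mecke formula gives

$$\mathrm E|\hat\sigma^2-\tilde\sigma^2|\le4\Gamma^2\Big(\rho V_\eta+\frac1{N^2}\sum_i\frac{\beta_i}{\lambda_i}\Big)=o_p(V_\eta).$$

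The variable $\tilde\tau$ is compound Poisson with variance $\sigma_N^2=\mathrm E\tilde\sigma^2\ge\{c_0-o_p(1)\}V_\eta$. Its jumps are bounded by $w^*=2\Gamma\max_i(N\lambda_i)^{-1}=o(V_\eta^{1/2})$. The log characteristic function of $(\tilde\tau-\mathrm E\tilde\tau)/\sigma_N$ is therefore $-t^2/2+O(|t|^3w^*/\sigma_N)$. Also $\operatorname{Var}\tilde\sigma^2\le(w^*)^2\sigma_N^2$, so $\hat\sigma/\sigma_N\to1$ in probability. Slutsky's theorem gives the limit. Finally, $\mathrm E\hat\sigma^2\le4\Gamma^2V_\eta$. ∎

### A.9 Proof of Theorem 7.1

**Lower bound.** The functions $\bar y_i$ in (10) satisfy

$$|\nabla_J\bar y_i|\le\prod_{j\in J}2B_{ij}\le\prod_{j\in J}W_{ij}.$$

Use them as the potential outcomes in A.5. The argument is unchanged, except that the conditional variance of $\tau$ given $g$ is now zero.

**Upper bound.** We may assume $L\varepsilon^2\le1$, since $R_s\le4$. Use an optimal plan with

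$$c_v=(-1)^{v-1}\binom sv\quad(1\le v\le s),\qquad L\eta=(L\varepsilon^2)^{1/(2s+1)}.$$

Then $I-\sum_vc_vT^v=(I-T)^s$. Let $y_i^\circ$ be $y_i$ with the coordinates outside $S_i$ set to zero. Lemma A.1 applies with $I_{ij}=W_{ij}$ and $\beta_i=\min\{2,\sum_{j\notin S_i}W_{ij}\}$. We have $\bar\beta\le b$ and $\eta\bar I\le1$, and (5) gives $H\le V_\eta$. The risk is thus at most $C_s(\varepsilon^2/\eta+r^2)$. It suffices to show that $r\le C_s(L\eta)^s$.

Fix $i$, $\xi$ and a starting vector $z$. Consider $s$ independent overwritings. The $h$th replaces the entries in a random set $R_h$ by values $\zeta_j^h$, where $\Pr(j\in R_h)\le\eta$. For $t\in[0,1]^s$, apply in succession the maps

$$z_j\mapsto z_j+t_h\mathbf 1\{j\in R_h\}(\zeta_j^h-z_j),\qquad h=1,\dots,s,$$

and call the result $z(t)$. Let $\tilde y$ be the multiaffine extension of $y_i^\circ$ to the solid cube. Taking the alternating sum over the corners of $[0,1]^s$ gives

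$$\big((T_{i,\xi}-I)^sy_i^\circ\big)(z)=\mathrm E\int_{[0,1]^s}\partial_{t_1}\cdots\partial_{t_s}\,\tilde y(z(t))\,dt .$$

A derivative of $\tilde y$ in a set $J$ of distinct coordinates is an average of values of $\nabla_Jy_i^\circ$. A derivative with a repeated coordinate is zero. Each $z_j(t)$ is multiaffine, lies in $[0,1]$, and depends on $t_h$ only if $j\in R_h$. Its mixed derivative in $(t_h)_{h\in Q}$ is therefore at most $2^{|Q|}\prod_{h\in Q}\mathbf 1\{j\in R_h\}$ in absolute value. By the chain rule, the integrand is bounded in absolute value by

$$2^s\sum_{\mathcal P}\ \prod_{Q\in\mathcal P}\Big(\sum_jW_{ij}\prod_{h\in Q}\mathbf 1\{j\in R_h\}\Big),$$

where $\mathcal P$ ranges over partitions of $\{1,\dots,s\}$. Factors for different blocks are independent. Each partition thus contributes at most $L^{|\mathcal P|}\eta^s\le(L\eta)^s$ in expectation, as required.

**Sharpness.** Use the sets of A.6 with $d=\lfloor N^{1/(2s+2)}\rfloor$, $W_{ij}=1/d$ for $j\in C_i$, and $P(k)=\mathbf 1\{k=0\}$. Let $y_i(z)=\sin\{g_i+f_i(z)\}$ with independent standard normal $g_i$.

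If $a_0\le2^{-s}$, every difference of order between $1$ and $s$ is bounded by $2^sa\le d/\sqrt N\le d^{-s}$. Differences involving a coordinate outside $C_i$ vanish. So Condition 4 holds.

Flipping the appropriate $\theta_\sigma$ gives divergence at most $2a^2m$, and changes the conditional mean of $\tau$ by $2e^{-1/2}\sin a\ge a$. The argument for (11) then gives

$$R_s(W)\ge ca^2\asymp d^{-2s}/\log N.$$

Since $\varepsilon^2\le3d/N\le3d^{-2s-1}$, the claim follows. ∎

### A.10 Proof of Proposition 8.1

Let $\tau^*=\sum_xw_xy_{i(x)}(z_x^*)$, where $z_x^*$ is the target of $x$. This is a compound Poisson variable with mean $\tau$ and variance at most $4V/\eta$.

Every request has level one, so its proposal equals its target on $S_i$. Its observed outcome can differ from $y_i(z^*)$ only if $\mathcal N_i\not\subseteq S_i$, or if another request lists a member of $\mathcal N_i$. The Mecke formula and (1) give

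$$\mathrm E|\hat\tau-\tau^*|\le\frac4N\sum_i\big(\mathbf 1\{\mathcal N_i\not\subseteq S_i\}+|\mathcal N_i|\eta\big)=4\beta+4\bar d\eta .$$

For the second claim, $\mathrm E_A\beta\le b\le\varepsilon$ and $\mathrm E_A\bar d\le L$. The bound is then at most $6(L\varepsilon^2)^{1/3}+4\varepsilon\le10(L\varepsilon^2)^{1/3}$. ∎
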